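\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\za}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Grb}{\mathrm{Grb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
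\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\triangleright}
\newcommand{\im}{\sqrt{-1}}

\title{Reduction of equivariant non-abelian gerbes
with connection and curving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all the ways in which an equivariant gerbe with connection
and curving descends to the quotient by a Lie group. Gomi did this for
strongly equivariant circle gerbes and free, locally trivial actions.
Here the structure group is a Lie 2-group, the connection is fake-flat
or adjusted, and the action is arbitrary. Reductions correspond to
solutions of a linear system together with a trivialization of the
action of the stabilizers. For actions with slices, in particular for
proper actions, a reduction exists if and only if the curvature is
horizontal, the gerbe is trivial on each orbit, and a class in the first
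cohomology of the orbit space vanishes. This last criterion is false for
general actions.
\end{abstract}

\tableofcontents


\section{Introduction}

A principal bundle with invariant connection descends along a free and
proper action precisely when its moment vanishes, and it then descends
in only one way. Gomi \cite{Go1,Go2} discovered that gerbes behave
differently. Let a Lie group $G$, with Lie algebra $\g$, act on a
manifold $M$. Consider a strongly equivariant bundle gerbe $(Y,P,s)$
over $M$ for the circle group $\T$, with an invariant connection
$\nabla$ and an invariant curving $f$. Write $\tilde\lambda$ for the
moment of $(P,\nabla)$, and $\iota_X$ for contraction with the vector
field generated by $X\in\g$. Gomi's obstruction class vanishes exactly
when there is an equivariant map $\lambda:Y\to\Hom(\g,\im\R)$ with
\begin{equation}\label{eq:gomi}
\delta\lambda=\tilde\lambda,\qquad d\lambda_X+\iota_Xf=0 .
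\end{equation}
His main result may thus be stated as follows.

\begin{ithm}[\cite{Go2}]\label{ithm:gomi}
Suppose that $M\to M/G$ and $Y\to Y/G$ are principal bundles. The gerbe
is equivariantly stably isomorphic to the pull-back of a gerbe with
connection and curving over $M/G$ if and only if \eqref{eq:gomi} has a
solution. Each solution gives such a gerbe explicitly. Two solutions
give stably isomorphic gerbes if and only if they differ by the moment
of an equivariant flat circle bundle.
\end{ithm}

Equivariant gerbes have been studied extensively since then.
Gaw\c{e}dzki, Suszek and Waldorf \cite{GSW1,GSW2} treated the descent of
circle gerbes with connection along free actions without assuming strong
equivariance. Murray, Roberts, Stevenson and Vozzo \cite{MRSV} compared
weak and strong actions, and Park and Redden \cite{PR} classified
equivariant connections on circle gerbes. The descent theorem of
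Nikolaus and Schweigert \cite{NS} applies also to non-abelian gerbes.
It concerns the quotient stack, which retains the stabilizers, and it
presupposes an equivariant structure that preserves the connection in
the direction of $G$ as well as that of $M$. Finding such a structure is
the problem which \eqref{eq:gomi} solves for circle gerbes.

\medskip

The purpose of this paper is to remove from Theorem \ref{ithm:gomi} the
restriction to abelian gerbes, together with strong equivariance and all
the hypotheses on the action. The structure group will be a crossed
module $\Gamma=(t:H\to K)$ of Lie groups, with Lie algebras $\ha$ and
$\ka$. We allow the fake-flat connections of Schreiber and Waldorf
\cite{SW}, which make sense for every $\Gamma$, and the adjusted
connections of Rist, Saemann and Wolf \cite{RSW}, whose bundle gerbe
form is due to Waldorf \cite{Wa}. The string 2-group is one of the
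admissible $\Gamma$. As in \cite{Go2}, $G$ and $M$ may be infinite
dimensional.

By $M/G$ we mean the quotient in sheaves of sets on manifolds. It is the
usual quotient in the situation of Theorem \ref{ithm:gomi}. For a proper
action in finite dimensions, gerbes over $M/G$ are the same as gerbes
over the diffeological orbit space, and they are described by cocycles
of invariant functions and basic forms (Proposition
\ref{prop:comparison}). A \textit{reduction} of an equivariant gerbe
$\G$ is a gerbe $\bar\G$ over $M/G$ with an equivariant isomorphism from
$\G$ to its pull-back. Connections and curvings are always understood.

\medskip

We now describe the data which replace \eqref{eq:gomi}. Given a smooth
map $p:U\to M$, pull $\G$ back to $G\times U$ by $(g,u)\mapsto gp(u)$.
Locally on $U$, the result is described by an invariant $\ka$-valued
1-form $A$ and an invariant $\ha$-valued 2-form $B$. An
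\textit{infinitesimal splitting} is a compatible choice of equivariant
solutions $\lambda:G\times U\to\Hom(\g,\ha)$ of
\begin{equation}\label{eq:lambda}
t\lambda_X=\iota_XA,\qquad
d\lambda_X+A\act\lambda_X+\iota_XB=0 .
\end{equation}
These equations are linear for every $\Gamma$. An infinitesimal
splitting yields a gerbe $\bar\G_p$ over each $U$, on which the maps
$\gamma:U\to G$ with $\gamma p=p$ act by automorphisms. A
\textit{splitting} is a pair $(\lambda,\sigma)$ in which $\sigma$
trivializes these automorphisms, multiplicatively and equivariantly
(Definition \ref{dfn:splitting}).

\begin{ithm}\label{ithm:reduction}
Let $G$ act on $M$ in any way, and let $\G$ be an equivariant
$\Gamma$-gerbe with connection and curving over $M$. Reductions of $\G$
have no non-trivial automorphisms, and their isomorphism classes are in
natural bijection with the splittings of $\G$. The reduced connection
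and curving are
$$
A-t\psi,\qquad B-d\psi-A\act\psi+\tfrac12[\psi,\psi],
\qquad\text{where }\psi=\lambda(dg\,g^{-1}).
$$
If the action is free, then each $\lambda$ admits exactly one $\sigma$.
\end{ithm}

The existence of a splitting can be decided by looking at single orbits
when the action has slices (Definition \ref{dfn:slices}). This covers
the actions in Theorem \ref{ithm:gomi} and all proper actions in finite
dimensions. Let $Z\subset H$ and $\za\subset\ha$ be the kernels of $t$,
and let $\bar M$ be the topological orbit space. For every action we
attach to $\G$ a sheaf of abelian groups $\cL$ on $\bar M$.

\begin{ithm}\label{ithm:obstruction}
Suppose that the action has slices. Then $\G$ has a reduction if and
only if the following hold.

(i) The fake curvature and the 3-curvature of $\G$ are horizontal.

(ii) The restriction of $\G$ to each orbit is equivariantly trivial.

(iii) A class $o(\G)\in H^1(\bar M,\cL)$, defined under (i) and (ii),
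vanishes.

\noindent
Under (i) and (ii), the stalk of $\cL$ at the orbit of $x$ is the group
of pairs $(\nu,\chi)$, where $\nu:\g\to\za$ is a continuous
$G_x$-invariant linear map vanishing on $[\g,\g]$, and $\chi:G_x\to Z$
is a smooth homomorphism with derivative $\nu|_{\g_x}$.
\end{ithm}

The last assertion of Theorem \ref{ithm:gomi} takes the following form.

\begin{ithm}\label{ithm:difference}
For any action, the reductions of $\G$, if there are any, form a torsor
under $H^0(\bar M,\cL)$. Two reductions have isomorphic gerbes $\bar\G$
if and only if an automorphism of $\G$ carries one to the other. For
circle gerbes, this happens if and only if their difference consists of
the moment and the isotropy characters of an equivariant flat circle
bundle.
\end{ithm}

Two natural strengthenings are false, already for free actions of $\R$.
One cannot omit the slices from Theorem \ref{ithm:obstruction}, and one
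cannot replace $M/G$ by the diffeological orbit space in Theorem
\ref{ithm:reduction}.

\medskip

The exact sequences of Deligne cohomology used in \cite{Go1,Go2} are not
available for non-abelian gerbes. We work instead with invariant gauges
and temporal gauges. The correction of the connection by $\psi$ extends
Gomi's construction. The condition on stabilizers is modelled on Kempf's
descent lemma for vector bundles \cite{DN}, and the flat bundle which a
circle gerbe induces over fixed points is familiar for orbifolds
\cite{LU}. Other gauge fixings for non-abelian 2-connections appear in
\cite{DS,Ga}.

\medskip

Sections \ref{sec:gerbes} and \ref{sec:equivariant} contain the
definitions and the lemmas on gauges. Theorem \ref{ithm:reduction} is
proved in Section \ref{sec:reduction}, and Theorems
\ref{ithm:obstruction} and \ref{ithm:difference} in Section
\ref{sec:obstruction}. In Section \ref{sec:example} we recover Theorem
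\ref{ithm:gomi} and give the counterexamples.


\section{Non-abelian gerbes}
\label{sec:gerbes}

Manifolds are Hausdorff and modelled on locally convex spaces, as in
\cite{Mi}. We bound their cardinality, so that they form a small site.
No partition of unity is used. Limits and fibres of 2-groupoids are
always homotopy limits and homotopy fibres, and we say that a 2-groupoid
is a set if it is equivalent to one. We use the fact that
stackification commutes with taking fibres \cite{Lu}.

\subsection{Connection, curving and curvature}

Let $\Gamma=(t:H\to K)$ be a crossed module of Lie groups. We write
$\act$ for the action of $K$ on $H$ and for its derivatives, and $t$
also for the derivative of $t$. The group $Z=\ker t$ is central in $H$.
We assume that $H$ and $K$ are regular \cite{Mi} and modelled on
complete spaces, which is automatic in finite dimensions. Thus an
equation $k^{-1}\partial_sk=\xi(s)$ has a unique solution with given
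initial value, depending smoothly on parameters, and likewise in $H$.

A \textit{connection} $c=(A,B)$ on a manifold $N$ consists of a
$\ka$-valued 1-form $A$ and an $\ha$-valued 2-form $B$, the curving. Its
\textit{fake curvature} is $F=dA+\frac12[A,A]-tB$. We fix one of two
settings for the whole paper.

\smallskip
\textit{Fake-flat connections} \cite{SW}. Only connections with $F=0$
are admitted, and all terms containing $\kappa$ below are omitted.

\smallskip
\textit{Adjusted connections} \cite{RSW,Wa}. All connections are
admitted, and we are given a smooth map $\kappa:K\times\ka\to\ha$,
linear in $\ka$, such that
\begin{align*}
\kappa(k_2k_1,\xi)&=k_2\act\kappa(k_1,\xi)
 +\kappa\bigl(k_2,\Ad_{k_1}\xi-t\kappa(k_1,\xi)\bigr),\\
\kappa(t(h),\xi)&=h(\xi\act h^{-1}).
\end{align*}
We write $\kappa_*:\ka\times\ka\to\ha$ for its derivative in the first
variable at $1$.

\smallskip
A \textit{gauge transformation} $(k,\varphi):c\to c'$ consists of a map
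$k:N\to K$ and an $\ha$-valued 1-form $\varphi$ with
\begin{equation}\label{eq:gauge}
\begin{split}
A'&=\Ad_kA-dk\,k^{-1}-t\varphi,\\
B'&=k\act B+\kappa(k,F)-d\varphi-A'\act\varphi
    -\tfrac12[\varphi,\varphi].
\end{split}
\end{equation}
Composition is given by
$(k_2,\varphi_2)(k_1,\varphi_1)=(k_2k_1,\varphi_2+k_2\act\varphi_1)$. A
\textit{2-morphism} $(k_1,\varphi_1)\Rightarrow(k_2,\varphi_2)$ between
gauge transformations $c\to c'$ is a map $h:N\to H$ with
\begin{equation}\label{eq:two}
k_2=t(h)k_1,\qquad \varphi_2=\Ad_h\varphi_1-D_{A'}h,
\end{equation}
where $D_Ah=dh\,h^{-1}+(A\act h)h^{-1}$.

These data form a 2-groupoid $\cC(N)$ with the following \textit{lifting
property} \cite{SW,RSW}. Given $c$ and any pair $(k,\varphi)$, formula
\eqref{eq:gauge} defines an admissible $c'$. Given
$(k_1,\varphi_1):c\to c'$ and any $h$, formula \eqref{eq:two} defines
another gauge transformation $c\to c'$.

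The \textit{3-curvature} is $\Omega=dB+A\act B+\kappa_*(A,F)$. Under
$(k,\varphi)$ we have
\begin{equation}\label{eq:curvature}
F'=\Ad_kF-t\kappa(k,F),\qquad \Omega'=k\act\Omega-\kappa(k,t\Omega).
\end{equation}
To verify the second formula for $(1,\varphi)$, note that $dB+A\act B$
changes by $-F\act\varphi=\kappa_*(t\varphi,F)$. For $(k,0)$,
differentiate the first identity for $\kappa$ in $k_1$ and in $k_2$, and
use $dF+[A,F]=-t(dB+A\act B)$.

\subsection{Gerbes}

Invariant connections require relative forms. For manifolds $S$ and $N$,
let $S^\flat\times N$ denote $S\times N$ equipped with the subbundle
$D=TN$ of its tangent bundle. We call its open subsets
\textit{families}. A map of families is a smooth map whose derivative
preserves $D$, and a form on a family is a form defined on $D$ only. A
manifold is a family in which $S$ is a point. The formulae above define
a presheaf $\cC$ on families.

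\begin{dfn}
Let $\I:\cC\to\Grb$ be the stackification with respect to open covers.
Objects of $\Grb(N)$ are \textit{$\Gamma$-gerbes with connection and
curving}, or simply \textit{gerbes}, over $N$.
\end{dfn}

Thus every gerbe is locally isomorphic to some $\I(c)$, every 1-morphism
$\I(c)\to\I(c')$ is locally isomorphic to a gauge transformation, and
$\I$ is bijective on 2-morphisms. Bundle gerbes are a model for this
stack \cite{NS,Wa}. Circle gerbes are the case $\Gamma=(\T\to1)$.

\subsection{Temporal gauge}

Let $J$ be an open interval with coordinate $s$, and let $s_0\in J$. We
write $\iota_s$ for contraction with $\partial_s$. A connection on
$J\times U$ is \textit{temporal} if $\iota_sA=0$ and $\iota_sB=0$. A
gauge transformation is temporal if $\iota_s\varphi=0$.

\begin{lem}\label{lem:temporal}
(a) Let $c$ be a connection on $J\times U$. Every gauge transformation
with source $c|_{s_0}$ extends uniquely to a temporal gauge
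transformation with source $c$ and temporal target.

(b) Let $v:c\to c'$ be a gauge transformation with $c'$ temporal. Every
2-morphism with source $v|_{s_0}$ extends uniquely to a 2-morphism with
source $v$ and temporal target.

(c) For any $v_1,v_2:c\to c'$, every 2-morphism
$v_1|_{s_0}\Rightarrow v_2|_{s_0}$ extends uniquely to a 2-morphism
$v_1\Rightarrow v_2$.
\end{lem}

\begin{proof}
By \eqref{eq:gauge}, a temporal $(k,\varphi)$ has temporal target if and
only if
$$
k^{-1}\partial_sk=\iota_sA,\qquad
\partial_s\varphi=\iota_s\bigl(k\act B+\kappa(k,F)\bigr).
$$
We solve the first equation and then integrate the second, which gives
(a). By \eqref{eq:two}, the condition in (b) is
$h^{-1}\partial_sh=\iota_s\varphi$, where $v=(k,\varphi)$.

In (c) we may assume that $c'$ is temporal, by (a), and that $v_2$ is
temporal, by (b). The given 2-morphism extends uniquely to
$v_1\Rightarrow v$ with $v$ temporal. Since $v$ and $v_2$ agree at
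$s_0$, they are equal by (a).
\end{proof}

Let $\cS$ be a presheaf of sets on manifolds over $N$. We call it
\textit{homotopy invariant} if
$\cS(\R\times U)\to\cS(\{s_0\}\times U)$ is bijective for every map
$\R\times U\to N$ and every $s_0$. Covering spaces are allowed to have
empty fibres.

\begin{lem}\label{lem:retract}
(a) If $\cS$ is homotopy invariant and $i:N_0\to N$ is a smooth strong
deformation retract, then $i^*:\cS(N)\to\cS(N_0)$ is bijective. The same
holds for $G$-manifolds and equivariant maps.

(b) A sheaf $\cS$ is homotopy invariant if and only if it is the sheaf
of lifts to a covering space of $N$. In particular, the property is
local on $N$.
\end{lem}

\begin{proof}
(a) Let $m:\R\times N\to N$ satisfy $m_0=ir$, $m_1=\id$ and $m_si=i$.
For $y\in\cS(N_0)$, extend $r^*y$ along $m$ and restrict to $s=1$. Call
the result $j(y)$. Since $m^*z$ extends $r^*i^*z$, we have $ji^*z=z$.
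Over $\R\times N_0$ the extension of $r^*y$ is constant, by uniqueness.
Hence $i^*j(y)=y$.

(b) Suppose that $\cS$ is homotopy invariant. By (a), its sections over
a convex coordinate neighbourhood in any $U\to N$ restrict bijectively
to each point of that neighbourhood. So $\cS$ is locally constant on
$N$, and its inverse image on $U$ agrees with $\cS$ on every stalk. The
converse is the homotopy lifting property.
\end{proof}

Lemma \ref{lem:temporal} (c) and Lemma \ref{lem:retract} (b) give the
following.

\begin{cor}\label{cor:two}
For 1-morphisms $\Phi_1,\Phi_2:\G\to\G'$ of gerbes over a manifold $N$,
the sheaf of 2-morphisms between their pull-backs is the sheaf of lifts
to a covering space of $N$.
\end{cor}


\section{Equivariant gerbes}
\label{sec:equivariant}

From now on a Lie group $G$ acts on a manifold $M$ from the left.

\subsection{Invariant gauge}

The nerve of the action is a simplicial family
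$(G^\bullet)^\flat\times M$.

\begin{dfn}
The 2-groupoid of \textit{equivariant gerbes} over $M$ is
$$
\Grb_G(M)=\lim_{[n]\in\Delta}\Grb\bigl((G^n)^\flat\times M\bigr).
$$
\end{dfn}

An object consists of a gerbe over $M$, an isomorphism between its two
pull-backs to $G^\flat\times M$, and a coherent 2-morphism over
$(G^2)^\flat\times M$. For circle gerbes $\cC$ is the relative Deligne
complex. The isomorphism classes then form the equivariant Deligne
cohomology group which classifies the equivariant bundle gerbes with
connection and curving in \cite{Go2}.

Let $\cC(M)^G$ consist of the invariant connections, gauge
transformations and 2-morphisms. Invariance means that the two
pull-backs to $G^\flat\times M$ agree. Hence we have a map
$\I:\cC(M)^G\to\Grb_G(M)$. An equivariant gerbe is \textit{trivial} if
it is isomorphic to $\I(0,0)$.

\begin{lem}\label{lem:invariant}
Let $G$ act on $Y=G\times U$ by left translation. On the open subsets
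$U'\subset U$, the stack $\Grb_G(G\times U')$ is the stackification of
$\cC(G\times U')^G$.
\end{lem}

\begin{proof}
An equivariant 2-morphism between invariant gauge transformations is an
invariant function $h$. It remains to show that objects and 1-morphisms
come from invariant data locally on $U$.

Let $\cC^0$ have one object, the functions $k$ as 1-morphisms and the
functions $h$ as 2-morphisms. Its stackification $\Grb^0$ is the stack
of gerbes without connection, which does not depend on the subbundle
$D$. Since $Y\to U$ has a section, $\Grb^0_G(Y)\simeq\Grb^0(U)$. By the
lifting property, the fibre of $\cC\to\cC^0$ is the action groupoid of
the additive group of forms $\varphi$, acting on connections by
$(1,\varphi)$. Therefore the fibre $\cP$ of $\Grb\to\Grb^0$ is the stack
of torsors under $\ha$-valued 1-forms with an equivariant map to the
sheaf of connections.

After shrinking $U$, a given equivariant gerbe is trivial in
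$\Grb^0_G(Y)$, and so comes from an equivariant object of $\cP$. Its
torsor is the sheaf of sections of $E\to TY$ in a locally split
extension of vector bundles
$$
0\longrightarrow Y\times\ha\longrightarrow E\longrightarrow TY
\longrightarrow0 .
$$
Both maps $G^\flat\times Y\to Y$ identify $D$ with the pull-back of
$TY$. Thus the equivariant structure is a smooth action of $G$ on this
extension. Shrink $U$ again, choose a linear section of $E\to TY$ over
$\{1\}\times U$, and extend it by translation. This is an invariant
section of the torsor. It identifies the gerbe with $\I(c)$ for an
invariant $c$.

Now let $\Phi:\I(c)\to\I(c')$ be equivariant, with $c,c'$ invariant.
Locally on $U$, its image in $\Grb^0(U)$ is isomorphic to a map
$k:U\to K$. Then $(k^{-1},0)\Phi$ comes from an equivariant morphism
between trivial torsors in $\cP$, that is, from an invariant form
$\varphi$.
\end{proof}

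\subsection{Gerbes over the quotient}

For a presheaf of groupoids $Q$ on manifolds, put
$$
\Grb(Q)=\Map(Q,\Grb)=\lim_{U\to Q}\Grb(U).
$$
This does not change when $Q$ is stackified. Let $\cQ(U)$ be the action
groupoid of $C^\infty(U,G)$ on $C^\infty(U,M)$. We define $M/G$ to be
the sheaf associated with $\pi_0\cQ$, and write $q:M\to M/G$ for the
projection. If $M$ is a principal $G$-bundle, then $M/G$ is represented
by its base. Since $\Grb(\cQ)=\lim_n\Grb(G^n\times M)$, restricting
forms to the direction of $M$ gives the second map in
\begin{equation}\label{eq:factor}
q^*:\ \Grb(M/G)\longrightarrow\Grb(\cQ)\longrightarrow\Grb_G(M).
\end{equation}

\begin{dfn}
The 2-groupoid of \textit{reductions} of $\G\in\Grb_G(M)$ is the fibre
of $q^*$ over $\G$. For an equivariant map $N\to M$ we write $\cR(N)$
for the 2-groupoid of reductions of the pull-back of $\G$ to $N$.
\end{dfn}

\begin{dfn}\label{dfn:slices}
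The action \textit{has slices} if the following holds for each $x\in M$.
The stabilizer $G_x$ is a Lie subgroup, $G\to G/G_x$ is a principal
bundle, and every invariant neighbourhood of $x$ contains a
\textit{tube}. A tube is an invariant open set equivariantly
diffeomorphic to $G\times_{G_x}V$, with $x=[1,0]$, where $V$ is an
invariant convex open neighbourhood of $0$ in a smooth representation of
$G_x$.
\end{dfn}

Principal bundles have slices. So do proper actions in finite
dimensions, by the slice theorem \cite{Pa}. For such actions the next
proposition makes $\Grb(M/G)$ concrete. It is not needed for the proofs
of the main theorems.

\begin{prop}\label{prop:comparison}
Suppose that the action has slices. For an invariant open set $W$, let
$\cC(W)_{\mathrm{bas}}\subset\cC(W)$ be defined by invariant functions
and basic forms. The stack $W\mapsto\Grb(W/G)$ on $\bar M$ is the
stackification of $W\mapsto\cC(W)_{\mathrm{bas}}$. If $G$ and $M$ are
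finite dimensional and the action is proper, then $\Grb(M/G)$ is
equivalent to the 2-groupoid of gerbes over the diffeological orbit
space.
\end{prop}

\begin{proof}
Functions and forms on a sheaf of sets $Q$ are compatible families over
all $U\to Q$. They define a 2-groupoid $\cC(Q)$, and
$\cC(W/G)=\cC(W)_{\mathrm{bas}}$. The quotient of a tube is smoothly
contractible. For the first assertion it is therefore enough to prove
that $\I:\cC(Q)\to\Grb(Q)$ is an equivalence for smoothly contractible
$Q$. It is bijective on 2-morphisms.

We use a patching argument twice. Let $\cT$ be a stack on $J\times U$,
with restriction maps to stacks $\cT_s$ on the slices $\{s\}\times U$.
Call a box (a product of an open interval and an open set)
\textit{good} if $\cT(J'\times U')\to\cT_s(U')$ is an equivalence for
every box $J'\times U'$ in it and every $s\in J'$. If $J_1\times U'$ and
$J_2\times U'$ are good and overlap, then the restrictions to the
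overlap are equivalences, so their union is good by descent. Goodness is
also local in $U'$, and passes to increasing unions of intervals. By
compactness of closed intervals, $J\times U$ is good as soon as each of
its points lies in a good box.

First take $\Phi:\I(c)\to\I(c')$ over $J\times U$, with $c'$ temporal.
Let $\cT$ be the sheaf of temporal gauge transformations $v$ with a
2-morphism $\Phi\Rightarrow\I(v)$. Let $\cT_s$ be the same sheaf on the
slice, where temporality is vacuous. By Lemma \ref{lem:temporal} (b), a
box on which $\Phi$ is isomorphic to a gauge transformation is good. So
$J\times U$ is good.

Next take a gerbe $\G$ over $J\times U$. Let $\cT$ be the stack of pairs
$(c,\phi:\G\to\I(c))$ with $c$ temporal, and define $\cT_s$ similarly.
Morphisms exist only between pairs with the same $c$, and are then the
2-morphisms between the $\phi$. We claim that a box on which
$\G=\I(c_0)$ is good. Restriction to $s$ is locally essentially
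surjective by Lemma \ref{lem:temporal} (a). Suppose that $(c_1,\phi_1)$
and $(c_2,\phi_2)$ are isomorphic at $s$. Locally in $U$, the previous
paragraph represents $\phi_1$ and $\phi_2$ by temporal gauge
transformations which agree at $s$. By Lemma \ref{lem:temporal} (a)
these coincide, so $c_1=c_2$. Restriction is now fully faithful by
Corollary \ref{cor:two}. This proves the claim, and again $J\times U$ is
good.

Take $J=\R$ and pass to the limit over $U\to Q$. We find that a gerbe
over $\R\times Q$ comes from $\cC(\R\times Q)$ if it comes from $\cC(Q)$
at $s=0$. The same holds for 1-morphisms $\I(c)\to\I(c')$, since Lemma
\ref{lem:temporal} (a) makes $c'$ temporal canonically. Apply this to
pull-backs under a contraction $\R\times Q\to Q$. At $s=0$ they come
from a point, where $\I$ is an equivalence. Restriction to $s=1$ gives
$\cC(Q)\simeq\Grb(Q)$.

The same argument, with finite dimensional $U$, applies to the
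diffeological quotient of a tube. For a proper action, pull-back
identifies the forms on the diffeological quotient with the basic forms
\cite[Theorem 1.1]{KW}. This extends to vector valued forms by applying
linear functionals. Hence gerbes over the diffeological orbit space form
the stackification of the same presheaf.
\end{proof}


\section{Reduction}
\label{sec:reduction}

Fix $\G\in\Grb_G(M)$. In this section the action is arbitrary. We
compute the fibres of the two maps in \eqref{eq:factor}, beginning with
the second.

\subsection{Infinitesimal splittings}

A smooth map $p:U\to M$ will be called a \textit{plot}. Put
$Y_p=G\times U$, and define $\pi_p:Y_p\to M$ by $\pi_p(g,u)=gp(u)$. A
\textit{chart} over $p$ is an equivariant isomorphism
$\phi:\pi_p^*\G\to\I(A,B)$ with $A$ and $B$ invariant. By Lemma
\ref{lem:invariant}, charts exist locally on $U$, and two charts are
locally related by an invariant gauge transformation.

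\begin{dfn}
An element of $\Lambda(p)$ assigns to each chart over an open set
$U'\subset U$ a smooth map $(y,X)\mapsto\lambda_X(y)$ from
$(G\times U')\times\g$ to $\ha$. This map is linear in $X$, satisfies
$\lambda_{\Ad_gX}(gy)=\lambda_X(y)$, and solves \eqref{eq:lambda}. The
assignment is compatible with restriction, and if
$\phi'\cong(k,\varphi)\phi$, then
\begin{equation}\label{eq:change}
\lambda'_X=k\act\lambda_X-\iota_X\varphi .
\end{equation}
\end{dfn}

\begin{lem}\label{lem:local}
The fibre of $\pr^*:\Grb(U)\to\Grb_G(Y_p)$ over $\pi_p^*\G$ is the set
$\Lambda(p)$. If there is a chart over $p$, then $\Lambda(p)$ is the set
of equivariant solutions of \eqref{eq:lambda} in that chart.
\end{lem}

\begin{proof}
The assertion is local on $U$, so fix a chart with connection $c=(A,B)$.
By Lemma \ref{lem:invariant}, the fibre is the stackification of the
fibre of $\cC(U)\to\cC(Y_p)^G$ over $c$. The latter map is the inclusion
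of the basic data. It is bijective on 2-morphisms, so its fibre is a
set.

An element of this set is represented by an invariant gauge
transformation $v=(k,\varphi)$ from $c$ to a basic connection. Two
representatives $v,v'$ are equivalent when $v'v^{-1}$ is isomorphic to a
basic gauge transformation. By \eqref{eq:two}, this means that
$$
v'v^{-1}=\bigl(k'k^{-1},\ \varphi'-(k'k^{-1})\act\varphi\bigr)
$$
is itself basic. Hence $\lambda_X=k^{-1}\act\iota_X\varphi$ is a
complete invariant. Since $(k,0)$ is basic, each class has a
representative $(1,\psi)$ with $\iota_X\psi=\lambda_X$.

Every equivariant $\lambda$ is obtained in this way from an invariant
1-form, namely $\psi=\lambda(dg\,g^{-1})$. It remains to decide when the
target
\begin{equation}\label{eq:reduced}
\bar A=A-t\psi,\qquad
\bar B=B-d\psi-A\act\psi+\tfrac12[\psi,\psi]
\end{equation}
of $(1,\psi)$ is basic. Invariance gives $\iota_Xd\psi=-d\lambda_X$, and
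the Peiffer identity gives $[\lambda_X,\psi]=t\lambda_X\act\psi$.
Therefore
$$
\iota_X\bar A=\iota_XA-t\lambda_X,\qquad
\iota_X\bar B=\iota_XB+d\lambda_X+A\act\lambda_X
              -(\iota_X\bar A)\act\psi .
$$
Both vanish if and only if \eqref{eq:lambda} holds. The solutions
already form a sheaf, so stackification changes nothing. Finally, a
change of chart $(k,\varphi)$ replaces $(1,\psi)$ by
$(1,\psi)(k,\varphi)^{-1}=(k^{-1},\psi-k^{-1}\act\varphi)$. This gives
\eqref{eq:change}.
\end{proof}

An element $\lambda\in\Lambda(\id_M)$ induces $\lambda_p\in\Lambda(p)$
for every plot. A map $\gamma:U\to G$ gives an equivariant
diffeomorphism over $M$,
$$
R_\gamma:Y_{\gamma p}\to Y_p,\qquad R_\gamma(g,u)=(g\gamma(u),u).
$$

\begin{dfn}
An \textit{infinitesimal splitting} of $\G$ is an element
$\lambda\in\Lambda(\id_M)$ such that
$R_\gamma^*\lambda_p=\lambda_{\gamma p}$ for all $p$ and $\gamma$.
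\end{dfn}

\begin{prop}\label{prop:infinitesimal}
The fibre of $\Grb(\cQ)\to\Grb_G(M)$ over $\G$ is the set of
infinitesimal splittings of $\G$.
\end{prop}

\begin{proof}
Let $\cD$ be the category of the $Y_p$ and the equivariant maps over
$M$. A morphism $Y_{p'}\to Y_p$ is a pair of maps $f:U'\to U$ and
$\gamma:U'\to G$ with $p'=\gamma\cdot(p\circ f)$. So $\cD$ is the
category of elements of $\cQ$, and $\Grb(\cQ)=\lim_{\cD}\Grb(U)$.

We claim that $\Grb_G(M)\simeq\lim_{\cD}\Grb_G(Y_p)$. Put
$Y=Y_{\id}=G\times M$. Its fibre powers $Y^{[m+1]}$ over $M$ belong to
$\cD$, and every object of $\cD$ maps to $Y$. The simplicial sets
$\Hom_{\cD}(Y_p,Y^{[\bullet+1]})$ are thus contractible. By cofinality,
the limit is
$$
\lim_m\Grb_G(Y^{[m+1]})
=\lim_n\lim_m\Grb\bigl((G^n)^\flat\times Y^{[m+1]}\bigr).
$$
For fixed $n$, the section $x\mapsto(1,x)$ of $Y\to M$ provides an extra
degeneracy. So the inner limit is $\Grb((G^n)^\flat\times M)$, which
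proves the claim.

The map $\Grb(\cQ)\to\Grb_G(M)$ is natural in the $G$-manifold $M$.
Hence it is the limit over $\cD$ of the maps in Lemma \ref{lem:local}.
Its fibre is $\lim_{\cD}\Lambda(p)$, the set of infinitesimal
splittings.
\end{proof}

\subsection{Proof of Theorem \ref{ithm:reduction}}

Let $\lambda$ be an infinitesimal splitting. The corresponding object of
$\Grb(\cQ)$ has the following description. For each plot there is a
gerbe $\bar\G_p$ over $U$, given locally by \eqref{eq:reduced}, with an
equivariant isomorphism $\phi_p:\pi_p^*\G\to\pr^*\bar\G_p$. For each
$\gamma:U\to G$ there is an isomorphism
\begin{equation}\label{eq:hat}
\hat\gamma:\bar\G_p\to\bar\G_{\gamma p},\qquad
\pr^*\hat\gamma\cong\phi_{\gamma p}\circ(R_\gamma^*\phi_p)^{-1}.
\end{equation}
There are also coherent 2-morphisms
$\hat\gamma_1\hat\gamma_2\cong\widehat{\gamma_1\gamma_2}$, which we
suppress from the notation. We write $*$ for horizontal composition.

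\begin{dfn}\label{dfn:splitting}
A \textit{splitting} of $\G$ consists of an infinitesimal splitting
$\lambda$ and of 2-morphisms $\sigma_p(\gamma):\id\Rightarrow\hat\gamma$
for all $p,\gamma$ with $\gamma p=p$. They are required to commute with
pull-back along maps $U'\to U$, and to satisfy, for all $\delta:U\to G$,
\begin{equation}\label{eq:sigma}
\sigma_p(\gamma_1\gamma_2)=\sigma_p(\gamma_1)*\sigma_p(\gamma_2),\qquad
\sigma_{\delta p}(\delta\gamma\delta^{-1})
 =\hat\delta*\sigma_p(\gamma)*\hat\delta^{-1}.
\end{equation}
\end{dfn}

If $\hat\gamma$ is locally the gauge transformation $(k,\varphi)$, then
$\sigma_p(\gamma)$ is a function $h$ with $t(h)=k$ and
$D_{\bar A}h=-\varphi$.

\begin{proof}[Proof of Theorem \ref{ithm:reduction}]
Let $f:\cQ\to\Grb$ be the object defined by $\lambda$. By Proposition
\ref{prop:infinitesimal}, it suffices to show that the fibre of
$\Map(\pi_0\cQ,\Grb)\to\Map(\cQ,\Grb)$ over $f$ is the set of families
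$\sigma$.

Consider first an abstract group $L$, a 2-groupoid $\mathcal B$ and a
map $b:BL\to\mathcal B$. The inclusion of constant maps
$\mathcal B\to\Map(BL,\mathcal B)$ is a section of evaluation at the
base point. Its fibre over $b$ is therefore the space of pointed
homotopies from the constant map to $b$. These are the monoidal natural
isomorphisms from the trivial functor to the monoidal functor
$L\to\mathrm{Aut}(b(*))$. They form a set, namely the set of
multiplicative families $\sigma(l):\id\Rightarrow b(l)$.

Every groupoid $\mathcal A$ is equivalent to a disjoint union of
groupoids $BL$. Hence the fibre of
$\Map(\pi_0\mathcal A,\mathcal B)\to\Map(\mathcal A,\mathcal B)$ is the
set of choices of such a family for one object in each component. A
multiplicative family is invariant under conjugation in $L$. It thus
extends uniquely to a multiplicative, conjugation invariant family on
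all the automorphisms in its component.

Finally, $\Map(\cQ,\Grb)$ is the limit of $\Map(\cQ(U),\Grb(U'))$ over
the twisted arrow category of maps $U'\to U$ \cite{GHN}, and similarly
for $\pi_0\cQ$. The fibre over $f$ is accordingly the limit of the sets
just computed. An element of this limit is a family satisfying
\eqref{eq:sigma} for each $U$, compatible with pull-back. This is the
required description.

The formulae for the reduced gerbe are \eqref{eq:reduced}. If the action
is free, then $\gamma p=p$ implies $\gamma=1$, and \eqref{eq:sigma} says
that $\sigma_p(1)$ is the unit 2-morphism.
\end{proof}

All these constructions commute with pull-back under equivariant maps.
We identify $\cR(N)$ with the set of splittings over $N$. In particular,
$W\mapsto\cR(W)$ is a sheaf of sets on $\bar M$.


\section{Obstruction}
\label{sec:obstruction}

\subsection{Homotopy invariance}

We say that $\G$ has \textit{horizontal curvature} if $\iota_XF=0$ and
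$\iota_X\Omega=0$ for all $X\in\g$, in each local trivialization over
$M$. By \eqref{eq:curvature}, this does not depend on the
trivialization, and it is inherited by pull-backs under equivariant
maps. It is necessary for the existence of a reduction. Indeed, an
infinitesimal splitting provides basic charts over $\id_M$, and
$G\times M\to M$ is surjective on tangent vectors.

\begin{thm}\label{thm:homotopy}
Let the action be arbitrary, and suppose that $\G$ has horizontal
curvature.

(a) The sheaf $p\mapsto\Lambda(p)$ is the sheaf of lifts to a covering
space of $M$.

(b) Let $N\to M$ be equivariant, and let $N_0\subset N$ be a smooth
equivariant strong deformation retract. Then $\cR(N)\to\cR(N_0)$ is
bijective.
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:retract} (b), it is enough to check homotopy
invariance for plots $\R\times U\to M$ over which there is a chart. Let
$\lambda_0$ be a solution at $s_0$, and put
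$\psi_0=\lambda_0(dg\,g^{-1})$. Extend $(1,\psi_0)$ to
$\R\times G\times U$ by Lemma \ref{lem:temporal} (a). The extension is
invariant because it is unique. In the resulting chart, $(A,B)$ is
temporal, it is basic at $s_0$, and $\lambda_0=0$. We then have
$$
\iota_sF=\partial_sA,\qquad
\iota_s\Omega=\partial_sB-\kappa_*(A,\partial_sA).
$$
Contracting the first formula with $X$ gives $\partial_s\iota_XA=0$, so
$\iota_XA=0$ everywhere. The second then gives $\partial_s\iota_XB=0$,
so $\iota_XB=0$ everywhere. Thus $\lambda=0$ is a solution extending
$\lambda_0$. It is the only one, since \eqref{eq:lambda} implies
$\partial_s\lambda_X=0$ in this chart.

(b) By Lemma \ref{lem:retract} (a), we must show that a splitting
$(\lambda_0,\sigma_0)$ over $\{s_0\}\times N'$ extends uniquely along
any equivariant map $\R\times N'\to M$. By (a), $\lambda_0$ has a unique
extension $\lambda$ to $\R\times N'$.

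For $p:U\to N'$ and $\gamma:U\to G$, consider the plot $\id_\R\times p$
and the map $\gamma\circ\pr_U$, both defined on $\R\times U$. Every pair
consisting of a plot $(a,p):U\to\R\times N'$ and a map $\gamma:U\to G$
is the pull-back of such a pair along the graph of $a$. For these
special pairs the identity $R_\gamma^*\lambda_p=\lambda_{\gamma p}$
holds at $s_0$, hence everywhere by (a). So $\lambda$ is an
infinitesimal splitting.

If $\gamma p=p$, then Corollary \ref{cor:two} extends
$(\sigma_0)_p(\gamma)$ uniquely over $\R\times U$. By uniqueness, the
extensions are natural in $U$ and satisfy \eqref{eq:sigma}. Pulling them
back along graphs defines the unique extension $\sigma$.
\end{proof}

\subsection{The difference of two reductions}

We now define $\cL$. For an invariant open set $W$, or more generally a
$G$-manifold $W$ over $M$, let $\cL(W)$ be the abelian group of the
following pairs $(\nu,\chi)$.

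The component $\nu$ is defined like an infinitesimal splitting over $W$,
with \eqref{eq:lambda} and \eqref{eq:change} replaced by
$$
t\nu_X=0,\qquad d\nu_X+A\act\nu_X=0,\qquad \nu'_X=k\act\nu_X .
$$
The component $\chi$ assigns a smooth map $\chi_p(\gamma):U\to H$ with
values in $Z$ to each chart over a plot $p:U\to W$ and each $\gamma$
with $\gamma p=p$. It is multiplicative in $\gamma$, is natural in $U$,
and becomes $k\act\chi_p(\gamma)$ under a change of chart. In the charts
$R_\delta^*\phi$ and $\phi$ it satisfies
$\chi_{\delta p}(\delta\gamma\delta^{-1})=\chi_p(\gamma)$. The two
components are related by
\begin{equation}\label{eq:chi}
D_A\chi_p(\gamma)=\nu(\gamma^{-1}d\gamma),
\end{equation}
where $A$ and $\nu$ are restricted to $\{1\}\times U$.

\begin{lem}\label{lem:torsor}
If $\cR(W)$ is not empty, then it is a torsor under $\cL(W)$, naturally
in $W$.
\end{lem}

\begin{proof}
Fix a splitting $(\lambda,\sigma)$. By linearity, the infinitesimal
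splittings are exactly the $\lambda'=\lambda+\nu$. Choose a chart $\phi$
in which $\lambda=0$. Then $\lambda'=0$ in the chart $(1,\psi)\phi$,
where $\psi=\nu(dg\,g^{-1})$. If $\gamma p=p$, then by \eqref{eq:hat}
the automorphism belonging to $\lambda'$ is given on $Y_p$ by
$$
\hat\gamma'\cong(1,\psi)\,\hat\gamma\,(1,-R_\gamma^*\psi).
$$
The 2-morphism $\sigma_p(\gamma)$ identifies it with
$(1,\psi-R_\gamma^*\psi)$, whose restriction to $\{1\}\times U$ is
$(1,-\nu(\gamma^{-1}d\gamma))$. By \eqref{eq:two}, the 2-morphisms
$\id\Rightarrow\hat\gamma'$ are therefore the products
$\sigma_p(\gamma)\chi_p(\gamma)$, where $\chi_p(\gamma)$ is a $Z$-valued
solution of \eqref{eq:chi}.

The remaining conditions on $\sigma\chi$ are equalities between
2-morphisms, so they may be tested after forgetting connections. Then
$\bar\G_p$ becomes $p^*\G$ and $\hat\gamma$ becomes the action of
$\gamma$, independently of $\lambda$. Since $Z$ is central in $H$, these
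conditions are precisely the conditions imposed on $\chi$. Hence
$(\lambda,\sigma)\cdot(\nu,\chi)=(\lambda+\nu,\sigma\chi)$ is a free and
transitive action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:difference}]
The first assertion is Lemma \ref{lem:torsor}. For the second, two
isomorphisms $\G\to q^*\bar\G$ differ by an automorphism of $\G$, and
composing with an automorphism does not change $\bar\G$.

An automorphism $\Phi$ of an equivariant circle gerbe is an equivariant
circle bundle with invariant flat connection. Take a chart $\phi$ in
which $\lambda=0$. Locally on $U$, choose an invariant section $e$ of
the pull-back of this bundle to $Y_p$, with connection form $\varphi$.
Then $\phi\Phi\cong(1,\varphi)\phi$. So $\Phi$ changes $\lambda_X$ by
$\iota_X\varphi$, which is the moment. If $\gamma p=p$, then
$R_\gamma^*e=\chi_p(\gamma)e$, where $\chi$ is the character by which
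the stabilizers act on the fibres. The function $\chi_p(\gamma)$ is the
induced 2-morphism $(1,R_\gamma^*\varphi)\Rightarrow(1,\varphi)$. So
$\Phi$ changes $\sigma$ to $\sigma\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{ithm:obstruction}}

\begin{proof}[Proof of Theorem \ref{ithm:obstruction}]
Let $O=G/G_x$ be an orbit. The sheaf $O/G$ is a point, and all gerbes
over a point are isomorphic. So $\cR(O)$ is not empty if and only if
$\G|_O$ is trivial. It follows that (ii) is necessary, and we have seen
that (i) is necessary.

Assume (i) and (ii). A tube $T$ around $O$ has $O$ as an equivariant
strong deformation retract. By Theorem \ref{thm:homotopy},
$\cR(T)\to\cR(O)$ is bijective. The sheaf $\cR$ on $\bar M$ thus has
local sections everywhere, and is an $\cL$-torsor by Lemma
\ref{lem:torsor}. We define $o(\G)\in H^1(\bar M,\cL)$ to be its class.
It vanishes if and only if $\cR(M)$ is not empty.

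Since $\cR(T)\to\cR(O)$ is a bijection of torsors, $\cL(T)\to\cL(O)$ is
an isomorphism. Hence the stalk is $\cL(O)$. To compute it, trivialize
$\G|_O$ and use the charts with $A=0$ and $B=0$. Over the plot $x$ we
have $Y_x=G$ and $\nu_X(g)=\nu_0(\Ad_{g^{-1}}X)$, for a continuous
linear map $\nu_0:\g\to\za$. The equation $d\nu_X=0$ says that $\nu_0$
vanishes on $[\g,\g]$. Compatibility with $R_l$, for $l\in G_x$, says
that $\nu_0$ is $G_x$-invariant. Over constant plots at $x$, $\chi$ is a
smooth homomorphism $\chi_0:G_x\to Z$, and \eqref{eq:chi} says that its
derivative is $\nu_0|_{\g_x}$.

Every plot of $O$ is locally of the form $\delta x$, and a map fixing it
is $\gamma=\delta l\delta^{-1}$ with $l$ in $G_x$. So $(\nu_0,\chi_0)$
determines $(\nu,\chi)$. Conversely, any such pair extends by
translation. The extension satisfies \eqref{eq:chi}, because the
invariance of $\nu_0$ gives
$\nu_0(\Ad_{\delta^{-1}}(\gamma^{-1}d\gamma))=\nu_0(l^{-1}dl)$.
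\end{proof}

The proof shows that, given (i), condition (ii) need only be checked on
the central orbits of tubes which cover $M$. If $M$ is a principal
bundle over a connected base, then one orbit suffices. In this case
$\cL$ is a local system, whose fibre consists of the continuous linear
maps $\g\to\za$ vanishing on $[\g,\g]$.

\begin{cor}
Let $G$ be finite dimensional with semisimple Lie algebra, and let the
action have slices and connected stabilizers.

(a) $\G$ has a reduction if and only if (i) and (ii) hold. The reduction
is then unique.

(b) If the stabilizers are also simply connected, then (ii) may be
replaced by the condition that each $\iota_XA$ takes its values in
$t(\ha)$. In particular, a circle gerbe then has a reduction if and only
if its 3-curvature is horizontal.
\end{cor}

\begin{proof}
Under (i) and (ii) the stalks of $\cL$ vanish, which gives (a).

The condition in (b) is necessary by \eqref{eq:lambda}. Assume it,
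together with (i). In a chart over a point $x$, a gauge transformation
$(1,\varphi)$ makes $A=0$. All tangent vectors of $Y_x=G$ are generated
by $\g$, so (i) gives $tB=0$ and $dB=0$. By Whitehead's lemmas there is
exactly one invariant $\za$-valued 1-form $\psi$ with $d\psi=B$. Thus
$\Lambda(x)$ has one element. By Theorem \ref{thm:homotopy} (a), every
$\Lambda(p)$ has one element, and there is a unique infinitesimal
splitting.

Take $U=G_x$, the constant plot $x$, and the inclusion
$\gamma:G_x\to G$. By Corollary \ref{cor:two}, the 2-morphisms
$\id\Rightarrow\hat\gamma$ form a covering of $G_x$. It has a unique
section $\sigma$ through the unit 2-morphism at $1$. This section is
multiplicative, since it is so at $(1,1)$ and $G_x\times G_x$ is
connected. The second formula in \eqref{eq:sigma} extends it to all
plots of the orbit. Hence (ii) holds.
\end{proof}


\section{Examples}
\label{sec:example}

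\subsection{Strongly equivariant bundle gerbes}

Let $(Y,P,s)$, $\nabla$ and $f$ be as in the introduction. An
equivariant lift $Y_p\to Y$ of $\pi_p$ gives a chart in which $B$ is the
pull-back of $f$. Two such charts are locally related by $(1,\varphi)$,
where $-\varphi$ is the pull-back of $\nabla$ by an invariant section of
$P$. An infinitesimal splitting is therefore an equivariant function
$\lambda$ on $Y$, for which \eqref{eq:change} and \eqref{eq:lambda}
become the two equations \eqref{eq:gomi}. So Theorems
\ref{ithm:reduction} and \ref{ithm:difference} contain Theorem
\ref{ithm:gomi}.

\subsection{A non-abelian gerbe over $S^3$}

Let $H=\T$ and $K=\{\pm1\}$, where $t$ is trivial and $-1$ acts by
inversion. Let $G=\T$ act on $S^3$ as in the Hopf fibration, and let
$\G$ be trivial. The splittings are $\lambda_X=rX$ with $r\in\R$. If
$\Xi$ is a connection on the Hopf bundle, then we may take $\psi=r\Xi$
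in \eqref{eq:reduced}. The reduced gerbe over $S^2$ is $\I(0,-r\,d\Xi)$.

For circle gerbes this is the first example in \cite{Go2}, where $r$ and
$r'$ give isomorphic gerbes exactly when $r-r'\in\Z$. For the present
$\Gamma$, the gauge transformation $(-1,0)$ also identifies $r$ with
$-r$. Thus the criterion by flat circle bundles in Theorem
\ref{ithm:gomi} does not extend to all $\Gamma$.

\subsection{A non-zero obstruction class}

Let $G=\{\pm1\}$ act on $M=S^1\times\R^2$ by the sign on $\R^2$. Let $E$
be the flat circle bundle associated with the connected double cover of
$S^1$. Make the trivial circle gerbe equivariant by letting $-1$ act
through $E$, using the trivialization of $E\otimes E$ given by the
double cover.

The curvature vanishes, and the equivariant gerbe is trivial over the
product of any arc with $\R^2$. So (i) and (ii) hold. There is an
infinitesimal splitting, because $\g=0$. However, $\sigma(-1)$ would be
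a parallel section of $E$ over the fixed circle, and there is none. Here
$\cL$ is the constant sheaf $\Z/2$ on the fixed circle, extended by
zero, and $o(\G)$ is the non-zero element of $H^1(S^1,\Z/2)$.

\subsection{Actions without slices}

First we show that Theorem \ref{ithm:obstruction} needs a hypothesis on
the action. Let $G=\R$ act on $M=\R^2/\Z^2$ by an irrational linear
flow, and let $\G$ be the circle gerbe $\I(0,B)$ with
$B=\im\,dx\wedge dy$. Its 3-curvature vanishes. It is trivial on each
orbit, since $B$ pulls back to zero there. The topology of $\bar M$ is
trivial, so $H^1(\bar M,\cL)=0$. But an infinitesimal splitting would be
a function on the torus with $d\lambda_X=-\iota_XB$, and $\iota_XB$ is
not exact for $X\ne0$. Hence there is no reduction.

\medskip

Finally we show that Theorem \ref{ithm:reduction} fails for the
diffeological orbit space. Let $\Gamma=(1\to\{\pm1\})$, so that gerbes
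are double covers. Let $M$ be the cylinder $(\R/\Z)\times\R$ with the
point $(0,0)$ removed. Choose a smooth function $\rho$ on the cylinder,
with values in $[0,1]$, which vanishes only at that point. The flow of
$\rho\,(\partial_x+y\partial_y)$ is an action of $\R$ on $M$. It is
free, because $|y|$ increases strictly when $y\ne0$, and the punctured
circle $y=0$ is a single non-periodic orbit. The action lifts to the
double cover $\tilde M$ induced from the connected double cover of
$\R/\Z$. This equivariant gerbe has exactly one splitting.

The plots $p(y)=(\frac12,y)$ and $p'(y)=(\frac12,\exp(1)\,y)$ induce the
same map to the diffeological orbit space. If $\tilde M$ descended to
that space, there would be an isomorphism
$p^*\tilde M\cong p'^*\tilde M$, given at each $y$ by the flow from
$p(y)$ to $p'(y)$. For $y\ne0$ the flow line goes once round the
cylinder, and exchanges the two sheets over $\{\frac12\}\times\R$. For
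$y=0$ it is constant, and preserves them. This contradicts continuity.


\end{document}
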